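\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Oe}{O_\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prb}{Problem}

\title{Visibility Counting in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ disjoint triangles in $\R^3$. We study the problem
of estimating how many of them are visible from a point $p$. Gudmundsson
and Morin (2010) posed this as the eventual goal of their work on planar
visibility counting. The exact count takes $O(n^2)$ time, and even deciding
whether one given triangle is visible is believed to need nearly that long.

We show that approximate counting is much easier than this decision
problem. With no preprocessing, the count can be found with absolute error
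$\delta n$ in $O(n^{1+\epsilon})$ expected time, and with relative error
$\delta$ in $O(n^{6/5+\epsilon})$ expected time. We also give data
structures with expected query time $O(Tn^\epsilon)$, for any $1\le T\le n$.
They use $O(n^{6+\epsilon}/T^3)$ space for absolute error and
$O(n^{9+\epsilon}/T^4)$ space for relative error. The exponents $6$ and $9$
cannot be lowered by any subdivision of the viewpoint space. Under a
hypothesis on detecting arithmetic progressions, near-linear time for
absolute error is optimal even after truly subquadratic preprocessing.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ pairwise disjoint closed triangles in $\R^3$, and
let $p$ be a point on none of them. A triangle is \emph{visible} from $p$
if it is the first element of $S$ hit by every ray in some nonempty open
set of rays from $p$. Unless the triangle is seen edge-on, this is the same
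as being hit first by a single ray. We write $V_S(p)$ for the set of
visible triangles and $m_p=|V_S(p)|$.

\begin{prb}[Visibility testing]
Decide whether a given triangle belongs to $V_S(p)$.
\end{prb}

\begin{prb}[Visibility counting]
Estimate $m_p$, either with absolute error at most $\delta n$ or with
relative error at most $\delta$, where $0<\delta<1$.
\end{prb}

The second problem comes from computer graphics, where the count predicts
whether occlusion culling will repay its cost \cite{fhjmz}. The scenes in
that application are three-dimensional, but the known approximation bounds
concern segments in the plane. There the number of visible segments is
within a constant factor of the complexity of the view. In space the view
can have anywhere from $\Theta(m_p)$ to $\Theta(m_p^2)$ vertices. Moreover,
a triangle may be visible only through one tiny hole, bounded by edges of
other triangles, among quadratically many places where a hole could be.

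\subsection{Shadows and Depth Order}

We identify the rays from $p$ with the points of the \emph{screen}, the
boundary of an octahedron centred at $p$. The \emph{shadow} of a triangle
$t$ is the set of screen points whose rays hit $t$. The three planes
spanned by $p$ and the edges of $t$ cut each face of the screen in the
\emph{side lines} of $t$.

A \emph{cell} is an open triangle in a face of the screen. We say that $t$
\emph{crosses} a cell $\Delta$ if one of its side lines meets $\Delta$.
Otherwise the shadow of $t$ either misses $\Delta$ or contains it, and in
the latter case $t$ \emph{covers} $\Delta$.

We do not assume that $S$ has a global depth order. A local order is enough.

\begin{obs}\label{order}
Two disjoint triangles are met in the same order by all members of a family
of oriented lines or rays that meet both, provided that the directions form
a connected set. For rays, the same holds if the origins form a connected
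set.
\end{obs}
\begin{proof}
Take a plane that strictly separates the triangles. No member of the family
is parallel to it or starts on it. The order is determined by the side to
which the direction points and, for a ray, also by the side containing the
origin.
\end{proof}

\subsection{Previous Work}

Fischer, Hilbig, J\"ahn, Meyer auf der Heide and Ziegler \cite{fhjmz} gave
planar counting structures with absolute error, based on cuttings and on
testing a random sample of the segments. Gudmundsson and Morin \cite{gm}
improved these by covering visibility regions with triangles, following
Suri and O'Rourke \cite{so}. For example, they obtain absolute error
$\delta n$ in $O(n^{1/3+\epsilon})$ time after $O(n^{4/3+\epsilon})$
preprocessing. They also give a $2$-approximation, and they close by asking
for approximate counting structures for disjoint triangles in $\R^3$.
Alipour, Ghodsi and Jafari \cite{agj} obtain relative error $\delta$ in the
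plane by computing small views exactly and sampling for large ones.

In $\R^3$ one can compute the whole view by hidden surface removal. This
takes $O(n^2)$ time \cite{mck}, or
$O(n^{1+\epsilon}+n^{2/3+\epsilon}v^{2/3})$ time for a view with $v$
vertices \cite{am,bhosk}. Alternatively, one can store the aspect graph,
which subdivides space into regions with the same view and has size
$\Theta(n^9)$ in the worst case \cite{pd}. We know of no earlier method that
improves on these worst-case bounds by approximating the count.

Gajentaan and Overmars \cite{go} proved that visibility testing is
3SUM-hard. The 3SUM hypothesis has since been refuted \cite{av}, but
N.~Fischer \cite{f26} recovered the quadratic lower bound from the
\emph{AP hypothesis} of Dudek et al.\ \cite{dfg}. We use it in the following
form: for some constant $j\ge4$, no randomized algorithm detects a $j$-term
arithmetic progression in a subset of $\{1,\ldots,N\}$ in time
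$O(N^{2-\eta})$ with $\eta>0$. The lower bound holds for horizontal
triangles, so one may assume that the tested triangle lies behind all the
others. Counting with and without it shows that exact counting is equally
hard.

\subsection{New Results}

As in \cite{gm}, $\Oe(f)$ means $O(fn^\epsilon)$ for an arbitrarily small
constant $\epsilon>0$. ``With high probability'' means with probability
$1-n^{-c}$ for any prescribed constant $c$. We work on the real RAM.

\subsubsection{Counting without preprocessing}

We estimate $m_p$ with absolute error $\delta n$ in $\Oe(n/\delta^2)$
expected time, and with relative error $\delta$ in expected time
\[
 \Oe\left(n/\delta^2+\min\{(nm_p)^{2/3},\ n^2/(\delta^2m_p)\}\right).
\]
For constant $\delta$ the latter is always $\Oe(n^{6/5})$, and it is
$\Oe(n)$ when $m_p\le\sqrt n$ (Theorem~\ref{static}).

A relative estimate needs about $n/m_p$ visibility tests of random
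triangles. The main step is to perform each of them exactly in $\Oe(m_p)$
expected time, which may be far too little to read the input. All the tests
together also make at most $m_p$ ray-shooting queries.

\subsubsection{Data structures}

For constant $\delta$ and any $1\le T\le n$, we answer queries in $\Oe(T)$
expected time. The expected space is $\Oe(n^6/T^3)$ for absolute error
(Theorem~\ref{absolute}) and $\Oe(n^9/T^4)$ for relative error
(Theorem~\ref{relative}). Query points are assumed to be \emph{stable},
meaning that $V_S(\cdot)$ is constant in a neighbourhood. This excludes only
a set of dimension at most two.

\subsubsection{Lower bounds}

These structures are far larger than their planar counterparts, and we give
two reasons for this. Under the AP hypothesis, truly subquadratic
preprocessing cannot give truly sublinear queries, even for absolute error
(Theorem~\ref{hard}). Unconditionally, a subdivision of space that stores
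one estimate per region needs $\Omega(n^6)$ regions for absolute error and
$\Omega(n^9/\log^3n)$ regions for any constant factor
(Theorem~\ref{regions}).

Section~\ref{testing} describes the test for a random triangle.
Section~\ref{rays} develops a structure that reports the visible members of
a random sample. Section~\ref{apps} derives the counting results and the
lower bounds, and Section~\ref{concl} lists open problems.

\section{Testing a Random Triangle}\label{testing}

In this section $p$ is fixed and $m=m_p$. Triangles seen edge-on are
invisible and hide no open set of rays, so we discard them. A
\emph{ray-shooting query} returns the first triangle hit by a given ray
from $p$. That triangle is visible.

The test receives a set $W\subseteq S$ of $g$ triangles, a triangle
$t\in W$, and a set $R\subseteq V_S(p)$ of triangles already known to be
visible. It uses $W$ to confine the search to a small part of the screen,
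and it tries to hide that part with $R$. Where this fails it shoots a ray,
which enlarges $R$. Charging expensive queries to newly found output in this
way follows Clarkson's algorithm for extreme points \cite{cl94}.

\paragraph{The tree.}
We use a hierarchical cutting for $W$ \cite{ch93,cl87}. Let $\rho$ be a
large constant. The cells at level $0$ are the eight faces of the screen. A
cell that no member of $W$ crosses is a leaf. In any other cell, take the
multiset of side lines of $W$ that meet it, and compute a $(1/\rho)$-net of
size $O(\rho\log\rho)$ with respect to open triangles. This can be done
deterministically in linear time \cite{mat}. The children are obtained by
triangulating the faces of the arrangement of the net inside the cell.

A cell has $O(\rho^2\log^2\rho)$ children. By the zone theorem, any line
meets $O(\rho\log\rho)$ of them. A cell at level $i$ is met by at most
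$3g/\rho^i$ side lines of $W$, so every level has $\rho^i\le3\rho g$. If
$\rho$ is large enough in terms of $\epsilon$, it follows that
\begin{equation}\label{levels}
 \text{level $i$ has $\Oe(\rho^{2i})$ cells, and any line meets
 $\Oe(\rho^i)$ of them.}
\end{equation}
The tree depends on $W$ but not on $t$. Only a small part of it will be
constructed.

For $X\subseteq S$, let $L_X(\Delta)$ consist of the members of $X$ that
cross $\Delta$, together with the nearest member of $X$ that covers
$\Delta$, if there is one. The nearest one is well defined by
Observation~\ref{order}. The nearest triangle covering a child either
crosses the parent or is the nearest one covering the parent. Hence a
child's list is a subset of its parent's list, and it can be extracted in
linear time. At level $i$ we have $|L_W(\Delta)|=O(g/\rho^i)$, and at a leaf
we have $|L_W(\Delta)|\le1$.

\paragraph{The search.}
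If $t\in R$, answer ``visible.'' Otherwise, search the tree depth-first,
constructing cells as they are needed and visiting exactly those with
$t\in L_W(\Delta)$. On entering a cell, compute $L_R(\Delta)$ from the
parent's list. Whenever $R$ grows, update the $O(\log n)$ lists on the
current path.

At a visited leaf $\Delta$, the triangle $t$ covers $\Delta$. A
\emph{blocker} is the shadow, clipped to $\Delta$, of a member of
$L_R(\Delta)$ that lies in front of $t$ there. It is a convex polygon with at
most six sides. While some point of $\Delta$ lies in no blocker, shoot a ray
through such a point and add the returned triangle $u$ to $R$. If $u=t$,
answer ``visible.'' Otherwise $u$ supplies a new blocker. If every visited
leaf becomes covered by blockers, answer ``invisible.''

Uncovered points are found in one Bentley--Ottmann sweep of $\Delta$. Give
lower edges of blockers weight $+1$ and upper edges weight $-1$, treating
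the exterior of $\Delta$ as blocked. Among overlapping edges, put the lower
edges first. If the sweep's search tree stores minimum prefix sums, it finds
an uncovered gap just to the right of the sweep line in $O(\log n)$ time.

Such a gap stays uncovered until the next event, so we shoot through the
interior of the resulting trapezoid. We then insert the new blocker into
the search tree and the event queue, and look for a gap again. The sweep
line advances only when there is no gap. Everything to its left is therefore
already covered, and it never has to move back.

\begin{lem}\label{correct}
The test is always correct, and each ray-shooting query adds a new visible
triangle to $R$. If $W=S$, then $t$ is visible if and only if a leaf is
visited, so neither $R$ nor ray shooting is needed.
\end{lem}
\begin{proof}
An answer of ``visible'' is certified by a ray. Conversely, suppose that $t$
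is visible. The open set of rays that hit it first meets some leaf $\Delta$.
Then $t$ is the nearest member of $W$ covering $\Delta$, so it is in the
lists of $\Delta$ and of all its ancestors. The blockers can never cover
this leaf, so the answer is ``visible.''

The triangle $u$ returned by a query in $\Delta$ either crosses $\Delta$ or
is the nearest triangle covering it. If it were already in $R$, it would
differ from $t$ and belong to $L_R(\Delta)$, and its blocker would contain
the query point. Finally, when $W=S$, the triangle listed at a leaf is hit
first throughout that leaf.
\end{proof}

\begin{lem}\label{cost}
Fix $W$ and $R\subseteq V_S(p)$, and let $t$ be uniformly distributed in
$W$. Apart from ray shooting, the test takes $\Oe(g+m^2/g)$ expected time.
\end{lem}
\begin{proof}
The growth of $R$ depends on $t$, so we bound all costs in terms of the
fixed set $V_S(p)$. Let $\chi(\Delta)$ be the number of visible triangles
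that cross $\Delta$. Let $\psi(\Delta)$ be the number of pairs of their side
lines that cross transversally inside $\Delta$. At all times
$|L_R(\Delta)|\le\chi(\Delta)+1$. By \eqref{levels}, the sum of $\chi$ over
level $i$ is $\Oe(m\rho^i)$.

A cell at level $i$ is visited with probability
$|L_W(\Delta)|/g=O(\rho^{-i})$. Constructing its children and their lists
costs $O(g/\rho^i+\chi(\Delta))$. The expected cost of level $i$ is thus
\[
 \Oe\left(\rho^{-i}\left(\rho^{2i}\cdot g/\rho^i+m\rho^i\right)\right)
 =\Oe(g+m),
\]
and there are $O(\log n)$ levels.

The sweep at a leaf, including list updates, costs
$O((1+\chi(\Delta)+\psi(\Delta))\log n)$. Each leaf is visited with
probability at most $1/g$. There are $\Oe(g^2)$ leaves, and the sum of
$\chi$ over them is $\Oe(mg)$. Since they are disjoint, the sum of $\psi$ is
$O(m^2)$. The expected cost of the sweeps is therefore $\Oe(g+m+m^2/g)$,
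and $m\le g+m^2/g$.
\end{proof}

\section{Partitioning the Space of Rays}\label{rays}

We now prepare for all viewpoints at once. Let $U$ contain each triangle of
$S$ independently with probability $\lambda$. We want to list
$U\cap V_S(p)$ for a query point $p$, provided that this set is small.

Operations on semialgebraic sets of constant complexity are taken to cost
constant time. We use the following theorem of Guth, made algorithmic by
Agarwal, Aronov, Ezra and Zahl.

\begin{thm}[\cite{aaez,guth}]\label{guth}
Consider a multiset of $M$ semialgebraic sets in $\R^d$, each of dimension
less than $d$ and complexity at most $b$. For every integer $D\ge1$ there is
a nonzero polynomial $P$ of degree at most $D$ such that each component of
$\{P\ne0\}$ meets at most $cM/D$ of the sets, where $c=c(d,b)$. For constant
$D$, it can be computed in $O(M)$ expected time.
\end{thm}

We also use the standard bound of $O(D^d)$ on the number of these
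components, as well as quantifier elimination and cylindrical decomposition
\cite{bpr}.

It suffices to treat rays with direction $(a,b,1)$, where $(a,b)$ lies in
the open square $Q=(-1,1)^2$. Six such structures account for all but a
nowhere dense set of directions, and we take the union of their answers. The
line $x=az+a'$, $y=bz+b'$ is represented by $(a,b,a',b')\in\R^4$.

We will require $p$ to avoid finitely many algebraic surfaces, including the
planes of the triangles. Since $p$ is stable, a symbolic perturbation
achieves this without changing $V_S(p)$.

\subsection{The Ray Tree}

Partitions of line space are a standard tool in ray shooting
\cite{am,pel}. The terms \emph{narrow} and \emph{wide} below are adapted
from Ezra and Sharir \cite{es}.

Let $D$ be a large constant. Each node $v$ has a list $S_v$, and the list of
the root is $S$. If $|S_v|\le D$, then $v$ is a leaf. Otherwise, for each
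edge of a triangle in $S_v$, take the set of lines that meet it. Apply
Theorem~\ref{guth} to these sets to obtain a polynomial $P_v$.

Let $\tau$ be a component of $\{P_v\ne0\}$. A member of $S_v$ is
\emph{narrow} if some line of $\tau$ meets one of its edges. Since $\tau$ is
connected, every other member is either missed by all lines of $\tau$ or
pierced by all of them. In the latter case it is \emph{wide}. By
Observation~\ref{order}, all lines of $\tau$ meet the wide triangles in the
same order $w_1,\ldots,w_\ell$.

For $0\le i\le\ell$, the \emph{chamber} $(\tau,i)$ consists of the rays whose
line is in $\tau$ and whose origin lies between $w_i$ and $w_{i+1}$. Here
$w_0$ and $w_{\ell+1}$ stand for the two ends of the line. Each chamber
becomes a child of $v$. Its list contains $w_{i+1}$, if $i<\ell$, and the
narrow triangles that some line of $\tau$ meets between $w_i$ and $w_{i+1}$.

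The first member of $S_v$ hit by a ray of the chamber is in this list.
Consequently, if a ray lies in every chamber on the path to a node $u$, it
has the same first hit in $S_u$ as in $S$.

The points $p$ for which $P_v$ vanishes on all lines through $p$ form a
proper algebraic set. We assume that $p$ avoids these sets. We say that $p$
\emph{reaches} the root, and that it reaches a child of a reached node if the
child's chamber contains a ray from $p$.

\begin{lem}\label{tree}
The ray tree has depth $O(\log n)$. At every depth $i$:
\begin{enumerate}
\item $D^i=\Oe(n)$, and each list has size $\Oe(n/D^i)$;
\item the lists have total size $\Oe(nD^{3i})$; and
\item a point $p$ reaches $\Oe(D^{2i})$ nodes.
\end{enumerate}
The reached children of a node can be found in $O(\log n)$ time.
\end{lem}
\begin{proof}
Below, $c$ is a large constant independent of $D$. At an internal node
$|S_v|>D$, so Theorem~\ref{guth} bounds each child's list by $c|S_v|/D$.
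Hence $(D/c)^i\le n$ at every depth $i$. For large $D$ this gives
$c^i\le n^\epsilon$, and part~1 follows.

For part~2, we claim that a triangle $t$ occurs as a narrow member in
$O(D^3)$ children of $v$. The lines meeting one edge of $t$ are
parametrized, with degree $2$, by a point of the edge and two slopes.
Removing the zeros of $P_v$ from this parameter space leaves $O(D^3)$
components. Each lies in a single $\tau$ and, by Observation~\ref{order},
places $t$ between a single pair $w_i,w_{i+1}$.

Every narrow occurrence of $t$ arises in this way. Indeed, take a line of
$\tau$ that meets $t$, and join it by a path in $\tau$ to a line that meets
an edge of $t$. Until the path first meets such an edge, its lines continue
to meet $t$, in the same position among the wide triangles. This proves the
claim.

At least half of the list of an internal child is narrow. So the internal
children of $v$ have total list size at most $cD^3|S_v|$, and the internal
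nodes at depth $i$ have total list size at most $n(cD^3)^i$. All children of
$v$ together have total list size $O(D^4|S_v|)$. Including the leaves
therefore costs one further constant factor.

For part~3, restrict $P_v$ to the lines through $p$. Its zeros divide $Q$
into $O(D^2)$ components. Since $p$ lies on no triangle, the rays of each
component lie in one chamber. We find that chamber by choosing one ray,
identifying its $\tau$, and searching among the wide triangles.
\end{proof}

\subsection{Probes}

Fix a node $v$ with $s=|S_v|\ge1$. We define $\Oe(s^2)$ rays, depending on
$p$, that find everything $p$ sees by way of $v$.

Let $F$ consist of the following $O(s+\log n)$ polynomials in $(a,b)$:
\begin{itemize}
\item for each edge in $S_v$, the linear polynomial expressing that the line
through $p$ with direction $(a,b,1)$ is coplanar with the edge;
\item for each proper ancestor $u$ of $v$, the restriction of $P_u$ to the
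lines through $p$;
\item $a\pm1$ and $b\pm1$.
\end{itemize}
They are nonzero and have constant degree, and their coefficients are
polynomials in $p$. Their zeros divide $Q$ into open \emph{faces}. On a face,
the first hit in $S_v$ is constant, and so is membership in each chamber on
the path to $v$.

For $f,f'\in F$, call $\xi$ \emph{critical} if the curve $ff'=0$ contains the
line $a=\xi$, or if two of its branches just to the right of $\xi$ have the
same finite limit at $\xi$. There are $O(1)$ critical values, each with
$O(1)$ branches $b=\beta(a)$ to its right. For each such $\xi$ and $\beta$,
define a \emph{probe} to be the ray from $p$ with
\[
 (a,b)=(\xi+\eta_1,\ \beta(\xi+\eta_1)+\eta_2).
\]
Here $\eta_1$ and $\eta_2$ are infinitesimal. That is, a statement about the
probe means that the statement holds for every sufficiently small
$\eta_1>0$ and every $\eta_2>0$ that is sufficiently small in terms of
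$\eta_1$. In particular, a probe lies on no algebraic curve in $Q$.

We name a probe by $f$, $f'$ and the ranks of $\xi$ and $\beta$. These names
do not depend on $p$, although a probe may be undefined for some $p$. If a
probe is defined, has its direction in $Q$, and lies in all chambers on the
path to $v$, then its \emph{outcome} is its first hit in $S_v$, if any.
Otherwise it has no outcome. Every outcome is visible from $p$.

\begin{lem}\label{probe}
Every face contains a probe.
\end{lem}
\begin{proof}
Let $\xi$ be the infimum of $a$ over the face. Just to the right of $\xi$,
the face contains the strip between a lower branch of some $f\in F$ and an
upper branch of some $f'\in F$. If their limits at $\xi$ agree, then $\xi$ is
critical for $f,f'$. If they differ, some $f''\in F$ vanishes on the line
$a=\xi$, since otherwise the face would extend to the left of $\xi$. Then
$\xi$ is critical for $f,f''$. In either case the probe just above the lower
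branch lies in the face.
\end{proof}

With each probe we associate $O(s+\log n)$ \emph{conditions} on $p$. One says
that the probe is defined and has its direction in $Q$. There is one for each
chamber on the path to $v$, saying that the probe lies in it. There is one
for each $t\in S_v$, saying that the probe hits $t$. By quantifier
elimination, each condition is semialgebraic of constant complexity. In all
there are $M=\Oe(s^3)$ conditions.

\begin{lem}\label{zones}
For any $B\ge1$, the complement of an algebraic surface in $\R^3$ can be
divided into $\Oe(1+(s^3/B)^3)$ connected regions with the following
properties.
\begin{enumerate}
\item The region containing $p$ can be found in $\Oe(1)$ time, using
$\Oe(1)$ space per region.
\item For each region $\sigma$, call a probe \emph{settled} if all its
conditions are constant on $\sigma$. A settled probe has the same outcome
throughout $\sigma$.
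\item There are at most $2B$ pairs $(\pi,t)$ such that $\pi$ is an unsettled
probe whose outcome is $t$ somewhere in $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem~\ref{guth} to the boundaries of the $M$ conditions, with a
constant degree that is large in terms of their complexity and of
$\epsilon$. In each component, recurse on the boundaries that meet it, until
at most $B$ remain. This gives a search tree with depth $O(\log n)$ and
$\Oe(1+(M/B)^3)$ leaves. The points that lead to one leaf form an
intersection of $O(\log n)$ sets of constant complexity. A cylindrical
decomposition splits this set into $\log^{O(1)}n$ connected regions. This
proves part~1, and at most $B$ conditions vary on any region.

Fix a probe $\pi$, and suppose that $k$ of its conditions vary on $\sigma$.
The triangles that $\pi$ hits from every point of $\sigma$ are always hit in
the same order, by Observation~\ref{order}. Only the first of them can be an
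outcome. If $k=0$, this gives part~2. If $k\ge1$, at most $k$ other triangles
are ever hit, so $\pi$ has at most $k+1\le2k$ outcomes. Summing over the
probes gives part~3.
\end{proof}

\subsection{Reporting the Visible Part of a Sample}

Choose $1\le r\le n$ and a threshold $\Lambda=O(\log n)$. A node is
\emph{terminal} if it has depth $h=\lceil\log_Dr\rceil$ or is a leaf of
smaller depth. At each terminal node with list size $s\ge1$, apply
Lemma~\ref{zones} with
\[
 B=\min\{s,1/\lambda\}.
\]
Nothing so far depends on the sample $U$.

Now keep only the nodes whose lists meet $U$, including those below depth
$h$. They form a subtree. A kept node stores its polynomial and a
constant-size description of its chamber, and a kept leaf also stores its
list. Each region of a kept terminal node stores:
\begin{itemize}
\item the members of $U$ that are outcomes of settled probes, truncated to
$\Lambda+1$ distinct triangles; and
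\item those pairs $(\pi,t)$ from Lemma~\ref{zones} that have $t\in U$.
\end{itemize}

A query finds the kept terminal nodes that $p$ reaches and locates $p$ among
the regions of each. It reports the stored triangles. For each stored pair
whose probe is defined and has its direction in $Q$, it follows the probe
from the root down the kept tree. If the probe arrives at a leaf and its
first hit there is in $U$, that triangle is reported too.

\begin{lem}\label{report}
Given a stable point $p$, this structure either lists $U\cap V_S(p)$ or
finds more than $\Lambda$ of its members. Its expected size and query time
are, respectively,
\[
 \Oe\left(1+\lambda n^7/r^3+\lambda^3n^9/r^5\right)
 \quad\text{and}\quad
 \Oe\left(1+\min\{r^2,\lambda nr\}\right).
\]
It can be built in expected polynomial time.
\end{lem}
\begin{proof}
Every reported triangle is visible. Conversely, suppose that $t\in U$ is hit
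first on an open set of directions in $Q$. Choose such a direction that
avoids the zeros of all the polynomials involved. Its ray descends to a
terminal node $v$, which is reached by $p$ and is kept because $t\in S_v$.
By Lemma~\ref{probe}, some probe of $v$ has outcome $t$. If the probe is
settled, then $t$ is reported unless the stored list was truncated. If it is
unsettled, then it is stored with $t$. Every node on its path has $t$ in its
list and is kept, so $t$ is reported.

A node with list size $s$ is kept with probability at most
$\min\{1,\lambda s\}$. By Lemma~\ref{tree}, the expected number of kept
nodes is $\Oe(\lambda n^4)$, which is $\Oe(\lambda n^7/r^3)$.

A terminal node has $\Oe(s^6+\lambda^3s^9)$ regions. The expected number of
pairs stored in one region is at most $2\lambda B=2\min\{1,\lambda s\}$. So
the node contributes $\Oe(\lambda s^7+\lambda^3s^9)$ to the expected size.
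Over the terminal nodes, Lemma~\ref{tree} gives $\max s=\Oe(n/r)$ and
$\sum s=\Oe(nr^3)$. Hence $\sum s^7=\Oe(n^7/r^3)$ and
$\sum s^9=\Oe(n^9/r^5)$.

In a query, each kept node that is reached and each stored pair that is
examined costs $\Oe(1)$. A reached node therefore costs
$\Oe(\min\{1,\lambda s\})$ in expectation. The total is
\[
 \sum_{i\le h}\Oe\left(D^{2i}\min\{1,\lambda n/D^i\}\right)
 =\Oe\left(\min\{r^2,\lambda nr\}\right).
\]
The construction consists of polynomially many semialgebraic computations in
fixed dimension, each of polynomial size.
\end{proof}

\section{Applications}\label{apps}

From now on $\Lambda=\lceil C\delta^{-2}\log n\rceil$ for a large constant
$C$. The accuracy of all the estimators is checked in
Appendix~\ref{accuracy}.

\subsection{Visibility Counting Without Preprocessing}

Again discard the triangles seen edge-on and write $m=m_p$. If any triangle
remains, then $m\ge1$. We may assume $\delta\ge1/n$, since otherwise there is
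time to compute the whole view.

For absolute error, test $\Lambda$ independent uniform triangles with $W=S$,
and multiply the visible fraction by $n$. By Lemmas~\ref{correct} and
\ref{cost}, this takes $\Oe(\Lambda n)$ expected time.

For relative error, test independent uniform triangles $t_1,t_2,\ldots$
until $\Lambda$ tests have answered ``visible.'' If this takes $N$ tests,
return $\Lambda n/N$. The tests are exact, so $N$ is a sum of $\Lambda$
independent geometric variables, each of mean $n/m$. Hence
\begin{equation}\label{moments}
 \E[N]=\Lambda n/m,\qquad \E[N^2]\le2(\Lambda n/m)^2.
\end{equation}

Lemma~\ref{cost} suggests taking $g\approx m$. Since $m$ is unknown, test $i$
uses
\[
 g_i=\min\{n,\lceil\Lambda n/i\rceil\}.
\]
Its set $W_i$ consists of $t_i$ and a fresh uniform set of $g_i-1$ other
triangles. The set $R$ starts empty and is carried from each test to the
next. Conditioned on $W_i$ and on all earlier tests, $t_i$ is uniform in
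$W_i$, so Lemma~\ref{cost} applies.

We have $g_i\le\Lambda n/i+1$ and $m^2/g_i\le m+m^2i/(\Lambda n)$. By
\eqref{moments} and Jensen's inequality, the expected time apart from ray
shooting is
\[
 \Oe\left(\E\left[\Lambda n(1+\ln N)+mN+\frac{m^2N^2}{\Lambda n}\right]\right)
 =\Oe(\Lambda n).
\]

By Lemma~\ref{correct}, there are at most $m$ ray-shooting queries in total.
For disjoint triangles, a fixed origin, and any $n\le k\le n^2$, such
queries take $\Oe(n/\sqrt k)$ time after $\Oe(k)$ preprocessing
\cite{am,bhosk}; see also \cite{er}. We rebuild this structure with
$k=\max\{n,(nq)^{2/3}\}$ whenever the number $q$ of queries doubles. Ray
shooting then costs $\Oe(n+(nm)^{2/3})$ in all.

Alternatively, using $W_i=S$ in every test takes $\Oe(\Lambda n^2/m)$
expected time. Run the two versions in lockstep on the same sequence
$t_1,t_2,\ldots$, and stop when either finishes. They compute the same
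estimate, so this introduces no bias. The inequality
$\min\{x,y\}\le x^{3/5}y^{2/5}$ gives the last bound in the next theorem.

\begin{thm}\label{static}
Given $n$ disjoint triangles in $\R^3$, a point $p$, and $0<\delta<1$, one
can compute, with high probability,
\begin{enumerate}
\item an estimate of $m_p$ with absolute error at most $\delta n$, in
$\Oe(n/\delta^2)$ expected time; and
\item an estimate of $m_p$ with relative error at most $\delta$, in expected
time
\[
 \Oe\left(\frac{n}{\delta^2}+
 \min\left\{(nm_p)^{2/3},\frac{n^2}{\delta^2m_p}\right\}\right)
 =\Oe\left(\frac{n}{\delta^2}+\frac{n^{6/5}}{\delta^{4/5}}\right).
\]
\end{enumerate}
\end{thm}

\paragraph{Remark.}
Improving the exponent $6/5$ would improve the following variant of
Hopcroft's problem. We are given $n$ lines and $k=n^{4/5}$ points with
integer data, where the points lie on $n^{1/5}$ parallel rows. We must decide
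whether every point is on one of the $n$ lines. Range searching takes about
$(nk)^{2/3}=n^{6/5}$ time, and so does searching each row for each line. Such
inputs can have $\Theta(n^{6/5})$ incidences \cite{el}, and we know of no
polynomially faster method.

The reduction prescribes shadows and puts each triangle in its own horizontal
plane. In front, $O(k)$ triangles hide everything except a tiny square
around each point. Behind them, each line becomes a thin triangle that covers
the squares of its incident points and misses the others. At the back, each
row has $C'k$ thin triangles with disjoint shadows, each crossing every square
of that row. There are $O(n)$ triangles in all. If every point is on a line,
then $O(k)$ triangles are visible, with a constant independent of $C'$.
Otherwise at least $C'k$ are visible.

\subsection{Counting Queries --- Absolute Approximation}

In this subsection and the next, $\delta$ is a constant. Apply
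Lemma~\ref{report} with $r=T$ and $\lambda=\min\{1,\Lambda/(2n)\}$, and
answer a query with $|U\cap V_S(p)|/\lambda$. Substituting these values gives
the following result.

\begin{thm}\label{absolute}
For $n$ disjoint triangles in $\R^3$, a constant $\delta>0$, and any
$1\le T\le n$, there is a data structure such that:
\begin{enumerate}
\item it has expected size $\Oe(n^6/T^3)$ and is built in expected
polynomial time;
\item a query takes $\Oe(T)$ expected time; and
\item with high probability, its answer is within $\delta n$ of $m_p$ for all
stable points $p$ simultaneously.
\end{enumerate}
\end{thm}

\noindent\textbf{Example.} Space $\Oe(n^4)$ gives query time $\Oe(n^{2/3})$.
Any space exponent above $3$ gives truly sublinear queries.

\subsection{Counting Queries --- Relative Approximation}

As in \cite{agj,ah}, we find small counts exactly and estimate large ones by
sampling.

\begin{lem}\label{small}
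There is a structure of size $\Oe(n^5)$ that, given a stable point $p$ and
$K\ge1$, takes $\Oe(K^2)$ time either to list $V_S(p)$ or to certify that
$m_p>K$.
\end{lem}
\begin{proof}
Arbitrary ray-shooting queries take $O(\log n)$ time with $\Oe(n^4)$ space
\cite{bhosk,pel}. We also need to find a triangle that meets the interior of
a query tetrahedron, if there is one.

Whether a given triangle does so is determined by the orientations of the
quadruples among the seven vertices. Each orientation that involves the
triangle is linear in the homogeneous coordinates of a vertex, an edge line,
or a face plane of the tetrahedron. It is thus a point--hyperplane test in
dimension at most $5$. Multilevel cutting trees \cite{ch93} of size
$\Oe(n^5)$ divide $S$, in $\Oe(1)$ time, into $\Oe(1)$ canonical subsets on
which all these signs are constant. We test one representative of each.

Perturb $p$ symbolically so that no triangle is seen edge-on. Maintain a set
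$R$ of visible triangles, initially empty, and a triangulation of the
arrangement of their side lines on the screen. Adding a triangle
retriangulates the zones of its side lines. This takes $O(K)$ time and
creates $O(K)$ cells, which we put in a queue. Stop as soon as $|R|>K$.

To process a queued cell $\Delta$ that still exists, shoot a ray through it.
If the ray hits a triangle outside $R$, add that triangle to $R$. If it hits
$u\in R$, then $u$ covers $\Delta$, and we query the tetrahedron that $u$
cuts from the cone over $\Delta$. If it hits nothing, we cut the cone beyond
the scene instead.

If no triangle meets the interior of the tetrahedron, then $\Delta$ shows
nothing outside $R$ and is finished. Otherwise, shoot a ray at a point where
a triangle meets this interior. The first hit is not in $R$. For if it were,
it would cover $\Delta$ and, by Observation~\ref{order}, would have stopped
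the first ray earlier. Add it to $R$.

An unfinished cell returns to the queue if it survives the update. Each step
finishes a cell or enlarges $R$, so there are $O(K^2)$ steps. If the queue
empties, then $R=V_S(p)$.
\end{proof}

Let $r=\sqrt T$. Build the structure of Lemma~\ref{small}. Also build the
structure of Lemma~\ref{report} for each of the rates
\[
 \lambda_j=2^{-j}/r,\qquad 0\le j\le\lceil\log_2n\rceil,
\]
with corresponding samples $U_j$.

A query first applies Lemma~\ref{small} with $K=\Lambda r$. If $m_p>K$, it
finds the least $j$ for which $X_j=|U_j\cap V_S(p)|$ is at most $\Lambda$,
and returns $X_j/\lambda_j$. The expected time is $\Oe(r^2)$. The expected
size is $\Oe(n^5+n^7/r^4+n^9/r^8)$, and the last term dominates when
$r\le\sqrt n$.

\begin{thm}\label{relative}
For $n$ disjoint triangles in $\R^3$, a constant $\delta>0$, and any
$1\le T\le n$, there is a data structure such that:
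\begin{enumerate}
\item it has expected size $\Oe(n^9/T^4)$ and is built in expected
polynomial time;
\item a query takes $\Oe(T)$ expected time; and
\item with high probability, its answer lies between $(1-\delta)m_p$ and
$(1+\delta)m_p$ for all stable points $p$ simultaneously.
\end{enumerate}
\end{thm}

\subsection{Lower Bounds}

Our constructions use \emph{walls}, made of parallel slats separated by
slits. Only a bounded portion of each slat matters. A slat can therefore be a
single triangle with a very distant apex, whose long sides are as nearly
parallel as we need. The outermost slats are wide enough that the relevant
lines of sight cannot go around the wall.

A \emph{bundle} is a set of disjoint thin triangles that run side by side.
One small opening can reveal all of them. Combining bundles with the
classical slit constructions \cite{go,so} turns a single visibility event
into a large change in the count.

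In $j$-GeomBase we are given $j$ sets $A_0,\ldots,A_{j-1}$ of integers, $n$
in total. We must decide whether there is an arithmetic progression
$a_0,\ldots,a_{j-1}$ with $a_i\in A_i$. Under the AP hypothesis this takes
$n^{2-o(1)}$ time for some constant $j$ \cite{f26}.

For $1\le i<j$, put a wall in the plane $z=i$, with a slit parallel to the
$y$-axis at each $x\in A_i$. For $|y|\le2$, make the half-width of each slit
lie between $1/6$ and $1/5$. In the plane $z=j$, within $|y|\le1$, put a
bundle of $C'n$ long triangles parallel to the $x$-axis. Call this the
\emph{slit scene}.

Let $p$ be close to $(a_0,0,0)$ for an integer $a_0$. If $a_0$ extends to a
progression, then $p$ sees the entire bundle. Conversely, suppose that a
line of sight to the bundle passes through slits $a_1,\ldots,a_{j-1}$. Each
integer $a_{i-1}-2a_i+a_{i+1}$ has absolute value at most $4/5$, so it is
zero. Thus, if $a_0$ does not extend to a progression, then $m_p\le n+j$.

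For large $C'$, either kind of approximation distinguishes the two cases.
One query for each $a_0\in A_0$ then solves $j$-GeomBase. Using $O(\log n)$
independent copies of the structure makes all the answers reliable.

\begin{thm}\label{hard}
Assume the AP hypothesis, and fix $\eta>0$ and $\delta<1/2$. No data
structure with preprocessing time $O(n^{2-\eta})$ and query time
$O(n^{1-\eta})$ estimates $m_p$, with probability $2/3$, to within $\delta n$
or to within a constant factor.
\end{thm}

So part~1 of Theorem~\ref{static} is conditionally optimal even against
truly subquadratic preprocessing. In particular, the planar bounds of
\cite{gm} quoted in the introduction cannot be extended to $\R^3$.

Finally, consider approximate versions of the aspect graph. An
\emph{estimating subdivision} is a finite family of disjoint connected open
regions whose closures cover $\R^3$. Each region carries one number, which
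must be an acceptable estimate of $m_p$ at all its stable points.

\begin{lem}\label{three}
Let $G$ be a scene in the halfspace $z>0$, and let $x_0<\cdots<x_{2J}$.
Suppose that all points near $(x_i,0,0)$ see at least $K$ triangles when $i$
is even, and at most $K'$ when $i$ is odd. Then there is a scene of $3|G|$
triangles with the following property. Any estimating subdivision accurate
enough to distinguish $m_p\le3K'$ from $m_p\ge K$ has at least $J^3$ regions.
\end{lem}
\begin{proof}
Invertible affine maps preserve visibility. Move the $x_i$ into $[0,1]$.
Stretch the $y$- and $z$-axes until the hypothesis holds near each whole
square $\{x_i\}\times[0,1]^2$. Stretch the $z$-axis further, until $G$ lies
far from the unit cube and in a narrow cone around that axis. Add the two
images of $G$ under cyclic permutations of the coordinates. Seen from the
cube, no copy hides any part of another.

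Near each of the $J^3$ points $(x_i,x_j,x_k)$ with $i,j,k$ odd, the count is
at most $3K'$. Each such point lies inside its own box, whose faces have
even indices. Near those faces the count is at least $K$. A region meeting a
small neighbourhood of the point therefore cannot leave the box.
\end{proof}

\paragraph{Absolute error.}
Take the slit scene with $j=3$, $A_1=\{0,\ldots,N-1\}$ and
$A_2=\{0,-2N,\ldots,-2N(N-1)\}$. An integer in $[0,2N^2)$ has the form
$2a_1-a_2$ exactly when it is even. Lemma~\ref{three} applies with
$J=N^2-1$, $K'=2N+2$ and $K=2C'N$. For large $C'$, absolute error $\delta n$
with $\delta<1/6$ distinguishes the two cases.

\paragraph{Relative error.}
Here we need cubically many alternations, at viewpoints that otherwise see
very little. Let $N$ be a power of two, and consider viewpoints $(x,0,0)$ with
$0<x<N$. Describe a ray by the scaled slopes $X=3N\,dx/dz$ and $Y=dy/dz$.
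From front to back, the scene has five parts.
\begin{enumerate}
\item Two large triangles in the plane $z=1/2$ hide the rest of the scene
except along rays with $0<Y<1$.
\item For $i=0,\ldots,N$ there is a \emph{baffle}, a slat in the plane $x=i$
running in the $y$-direction. It spans the depths $N/\gcd(i,N)\le z\le2N$.
\item A wall at $z=3N$ has a slit parallel to the $y$-axis at $x=i+1/2$, for
$0\le i<N$.
\item A wall at a very large depth $Z$ has $N$ parallel slits. They appear
along the lines $4NX=\ell+Y$, for $0\le\ell<N$.
\item At depth $2Z$ there are $H=\lfloor N/K\rfloor$ bundles of $K$
triangles each. They appear along the lines $Y=k/(H+1)$, for $1\le k\le H$.
\end{enumerate}
The slits in part~4 have height $\omega\ll1/H$ in the coordinate $Y$. The
bundles and the slits in part~3 are much thinner still. The depth $Z$ is so
large that parallax is negligible compared with $\omega$. The scene has
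$O(N)$ triangles.

We first check that only $O(\log N)$ baffles are visible. A ray that has
left the slab $0\le x\le N$ before depth $1$ can hit only an outer slat of
part~3. Up to depth $2$ there are only three baffles.

Suppose that any other ray reaches depth $2N/2^e$, where $1\le2^e\le N$.
From depth $N/2^e$ onward it has stayed between consecutive multiples of
$2^e$, so $|dx/dz|\le4^e/N$. If it hits a baffle by depth $4N/2^e$, then the
index of that baffle is within $4\cdot2^e$ of $x$ and is a multiple of
$\max\{1,2^{e-2}\}$. This leaves $O(1)$ baffles for each $e$. Taking $e=0$
also shows that only $O(1)$ slats of part~3 are visible. These estimates
persist, with slightly larger constants, under small movements of the
viewpoint.

Now let $x=i+1/2-\xi$ with $0<\xi<1/4$. Rays through slit $i$ of part~3 have
$X\approx\xi$. Rays through its other slits have $|X|>1/2$ and end on the
outer slats of part~4. Hence $O(1)$ slats of part~4 are visible. The only
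opening through both walls is at $Y\approx\{4N\xi\}$, the fractional part of
$4N\xi$.

When $\{4N\xi\}=k/(H+1)$, an entire bundle is visible. When
$\{4N\xi\}=(k+1/2)/(H+1)$, only $O(\log N)$ triangles are visible. As $x$
increases, these cases alternate $N^2H$ times. Apply Lemma~\ref{three} with
$K'=O(\log N)$ and $K=\lceil C'\log N\rceil$, where $C'$ is large in terms of
the approximation factor. Together with the preceding construction, this
proves our last theorem.

\begin{thm}\label{regions}
In the worst case, an estimating subdivision for $n$ disjoint triangles
needs
\begin{enumerate}
\item $\Omega(n^6)$ regions for absolute error $\delta n$, for any fixed
$\delta<1/6$; and
\item $\Omega(n^9/\log^3n)$ regions for any constant approximation factor.
\end{enumerate}
\end{thm}

\section{Summary and Conclusions}\label{concl}

Visibility counts in $\R^3$ can be approximated well below the quadratic
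time that exact counting, or a single visibility test, appears to require.
For absolute error, near-linear time suffices and is conditionally optimal
unless preprocessing takes nearly quadratic time.

Several gaps remain. The exponent $6/5$ is supported only by a reduction from
a restricted variant of Hopcroft's problem. Our space bounds match
Theorem~\ref{regions} at $T=1$, but that theorem concerns subdivisions and not
arbitrary data structures, and we have no matching lower bounds for larger
$T$. Most importantly for applications, Theorem~\ref{hard} restricts
preprocessing time and not space. We do not know whether subcubic space can
support truly sublinear queries.

\begin{thebibliography}{99}\small

\bibitem{aaez} P.~K. Agarwal, B.~Aronov, E.~Ezra, and J.~Zahl. Efficient
algorithm for generalized polynomial partitioning and its applications.
\emph{SIAM J. Comput.} 50, 2021. arXiv:1812.10269.

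\bibitem{am} P.~K. Agarwal and J.~Matou\v{s}ek. Ray shooting and parametric
search. \emph{SIAM J. Comput.} 22, 1993.

\bibitem{agj} S.~Alipour, M.~Ghodsi, and A.~Jafari. An improved
constant-factor approximation algorithm for planar visibility counting
problem. arXiv:1605.03542, 2016.

\bibitem{av} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM
and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{ah} B.~Aronov and S.~Har-Peled. On approximating the depth and
related problems. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real
Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{bhosk} M.~de Berg, D.~Halperin, M.~Overmars, J.~Snoeyink, and M.~van
Kreveld. Efficient ray shooting and hidden surface removal.
\emph{Algorithmica} 12, 1994.

\bibitem{ch93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer.
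\emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{cl87} K.~L. Clarkson. New applications of random sampling in
computational geometry. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{cl94} K.~L. Clarkson. More output-sensitive geometric algorithms.
In \emph{Proc. FOCS}, 1994.

\bibitem{dfg} B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao,
and M.~Redzic. Classifying identities: Subcubic distributivity checking and
hardness from arithmetic progression detection. In \emph{Proc. STOC}, 2026.

\bibitem{el} G.~Elekes. Sums versus products in number theory, algebra and
Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and His Mathematics II}, 2002.

\bibitem{er} J.~Erickson. Finite-resolution hidden surface removal. In
\emph{Proc. SODA}, 2000. arXiv:cs/9910017.

\bibitem{es} E.~Ezra and M.~Sharir. On ray shooting for triangles in 3-space
and related problems. arXiv:2102.07310, 2021.

\bibitem{fhjmz} M.~Fischer, M.~Hilbig, C.~J\"ahn, F.~Meyer auf der Heide, and
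M.~Ziegler. Planar visibility counting. arXiv:0810.0052, 2008.

\bibitem{f26} N.~Fischer. Beyond 3SUM-hardness for geometric problems.
arXiv:2610.32162, 2026.

\bibitem{go} A.~Gajentaan and M.~H. Overmars. On a class of $O(n^2)$ problems
in computational geometry. \emph{Comput. Geom.} 5, 1995.

\bibitem{gm} J.~Gudmundsson and P.~Morin. Planar visibility: Testing and
counting. In \emph{Proc. SoCG}, 2010. arXiv:1001.2734.

\bibitem{guth} L.~Guth. Polynomial partitioning for a set of varieties.
\emph{Math. Proc. Cambridge Philos. Soc.} 159, 2015.

\bibitem{mat} J.~Matou\v{s}ek. Approximations and optimal geometric
divide-and-conquer. \emph{J. Comput. System Sci.} 50, 1995.

\bibitem{mck} M.~McKenna. Worst-case optimal hidden-surface removal.
\emph{ACM Trans. Graph.} 6, 1987.

\bibitem{pel} M.~Pellegrini. Ray shooting on triangles in 3-space.
\emph{Algorithmica} 9, 1993.

\bibitem{pd} H.~Plantinga and C.~R. Dyer. Visibility, occlusion, and the
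aspect graph. \emph{Int. J. Comput. Vision} 5, 1990.

\bibitem{so} S.~Suri and J.~O'Rourke. Worst-case optimal algorithms for
constructing visibility polygons with holes. In \emph{Proc. SoCG}, 1986.

\end{thebibliography}

\appendix

\section{Accuracy Bounds}\label{accuracy}

We use Chernoff's inequality in the following form. If $X$ is binomial,
$\E[X]\le\mu$ and $0<\delta<1$, then
\[
 \Pr\{|X-\E[X]|\ge\delta\mu\}\le2\exp(-\delta^2\mu/3).
\]
Every application below has $\mu\ge\Lambda/4$, so the right-hand side is
$n^{-\Omega(C)}$.

\paragraph{Theorem~\ref{static}.}
For part~1, take $\mu=\Lambda$. For part~2, let $q=m_p/n$.

If $\Lambda n/N>(1+\delta)m_p$, then the first
$\lfloor\Lambda/((1+\delta)q)\rfloor$ trials contain at least $\Lambda$
successes. Apply the inequality with $\mu=\Lambda/(1+\delta)$.

If $\Lambda n/N<(1-\delta)m_p$, then the first
$\lfloor\Lambda/((1-\delta)q)\rfloor$ trials contain at most $\Lambda-1$
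successes. Their expected number $\mu$ is at least $\Lambda/(1-\delta)-1$, so
$\Lambda-1\le(1-\delta)\mu$, and the inequality applies again.

\paragraph{Theorem~\ref{absolute}.}
If $\lambda=1$, the answer is exact. Otherwise let $X=|U\cap V_S(p)|$ and
$\mu=\lambda n=\Lambda/2$. With high probability
$|X-\lambda m_p|<\delta\lambda n$. In that case $X\le\Lambda$, so the
structure finds $X$, and $|X/\lambda-m_p|<\delta n$.

\paragraph{Theorem~\ref{relative}.}
Suppose that $m_p>\Lambda r$, so that $\lambda_0m_p>\Lambda$. Let $j^*$ be
the least index with $\lambda_{j^*}m_p\le\Lambda/2$. For every $j\le j^*$,
the mean $\lambda_jm_p$ of $X_j$ exceeds $\Lambda/4$. With high probability,
all these $X_j$ are within a factor $1\pm\delta$ of their means. Then
$X_{j^*}\le\Lambda$, so the query chooses some $j\le j^*$ and its answer has
relative error at most $\delta$.

For both data structures, the failure events depend on $p$ only through the
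set $V_S(p)$. Stable points give $O(n^9)$ distinct such sets \cite{pd}. For
large $C$, a union bound makes all answers correct simultaneously.

\end{document}
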